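\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}_K}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Heteroclinic connections for arbitrary L\'evy kernels]{Decay of heteroclinic connections\\ for non-local Allen-Cahn equations\\ with degenerate potentials and arbitrary L\'evy kernels}
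\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heteroclinic minimizer of the energy
\[
\frac14\iint_{\R^2\setminus(\R\setminus I)^2}|u(x)-u(y)|^2K(x-y)\,dx\,dy+\int_I W(u(x))\,dx,
\]
where $K$ is any even, non-integrable L\'evy kernel and $W$ is any $C^1$ double well potential. We show that it exists and is unique. If $W$ is monotone near the wells, we bound its decay from above and from below by the same explicit quantity, with no assumption on the tail of $K$. For a well of order $\gamma>2$, the minimizer and its derivative decay at the rates of the local Allen-Cahn equation if and only if $\int_x^\infty K=O(x^{-2(\gamma-1)/(\gamma-2)})$. We compute the leading constants below, at and above this threshold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem setting}
This paper concerns the transitions between the two pure phases of the energy
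\begin{equation*}
\Ec(u;I):=\frac14\iint_{\R^2\setminus(\R\setminus I)^2}|u(x)-u(y)|^2K(x-y)\,dx\,dy+\int_IW(u(x))\,dx,
\end{equation*}
where $I\subset\R$ is a bounded open interval. The Euler-Lagrange equation is
\begin{equation}\label{EL}
L_Ku=W'(u)\quad\text{in }\R,\qquad L_Ku(x):=PV\int_\R(u(y)-u(x))K(x-y)\,dy,
\end{equation}
and we understand it in the sense of distributions.

The kernel $K:\R\to[0,+\infty]$ is measurable and satisfies
\begin{gather}
K(z)=K(-z),\tag{K1}\label{K1}\\
\int_\R\min\{1,z^2\}K(z)\,dz<+\infty\qquad\text{and}\qquad\int_\R K(z)\,dz=+\infty.\tag{K2}\label{K2}
\end{gather}
The potential $W:\R\to[0,+\infty)$ satisfies
\begin{equation}
W\in C^1(\R),\qquad W(\pm1)=0,\qquad W>0\ \text{ in }(-1,1).\tag{W1}\label{W1}
\end{equation}
\emph{These three conditions are in force throughout the paper.} For the estimates on derivatives we also require that, for some $\gamma\ge\delta\ge2$ and $c,C>0$,
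\begin{equation}
W\in C^2(\R),\qquad c\,t^{\gamma-2}\le W''(1-t)\le C\,t^{\delta-2}\quad\text{for small }t>0.\tag{W2}\label{W2}
\end{equation}
All asymptotic results are stated at $+\infty$. Those at $-\infty$ follow by considering $-u(-x)$ and $W(-t)$. We write $f\asymp g$ if $f/g$ stays between two positive constants, and $f\sim g$ if $f/g\to1$, as $x\to+\infty$ or as $t\searrow0$. The letters $c$ and $C$ denote positive constants that may change from line to line.

For the fractional Laplacian, heteroclinic solutions were constructed in \cite{PSV13,CS15}, where their decay is also studied for non-degenerate wells. Cozzi and Passalacqua \cite{CP16} treated even, non-degenerate potentials and kernels such that
\begin{equation}\label{rough}
c\,\one_{(-r_0,r_0)}(z)\,|z|^{-1-2s}\le K(z)\le C|z|^{-1-2s},\qquad s\in(0,1).
\end{equation}

Our starting point is the work of De Pas, Dipierro, Piccinini and Valdinoci \cite[Theorems~1.5 and~1.6]{DDPV25}. They assume \eqref{rough}, condition \eqref{W2} at both wells, and either that $W$ is even or that $K$ oscillates slowly under dilations. They prove existence and uniqueness of the minimizer, together with the bound
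\begin{equation}\label{oldup}
1-u(x)\le Cx^{-\frac{2s}{\gamma-1}}.
\end{equation}
Their lower bounds, and all their bounds on $u'$, need the stronger condition
\begin{equation}\label{strong}
c|z|^{-1-2s}\le K(z)\le C|z|^{-1-2s}\qquad\text{for all }z\ne0.
\end{equation}
Under \eqref{strong}, slow oscillation and $\gamma-\delta<1$, De Pas, Dipierro and Valdinoci \cite{DDV26a} then improved the upper bound on $u'$ and obtained
\begin{equation}\label{oldlow}
1-u(x)\ge c\,x^{-\frac{2s}{\delta-1}}.
\end{equation}
See \cite{DDV26b} for the related inverse problem and \cite{DDV26c} for a survey.

These results leave the decay at a degenerate well undetermined when \eqref{strong} fails, even for the truncated fractional kernel. Our aim is to determine it for every kernel.

\subsection{Minimizers of $\Ec$ with general kernels}
We work in the class\footnote{In \cite{DDPV25} the admissible class is defined inside $L^1_{\rm loc}(\R)$, but the proof of uniqueness there uses the bound $|u|\le1$.}
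\[
\Xc:=\Big\{u\in L^\infty(\R):\ \lim_{x\to\pm\infty}u(x)=\pm1\Big\}.
\]

\begin{defn}
A function $u$ is a \emph{class~A minimizer} of $\Ec$ if $\Ec(u;I)<+\infty$ and $\Ec(u;I)\le\Ec(u+\phi;I)$ for every bounded open interval $I$ and every $\phi\in C_c^\infty(I)$.
\end{defn}

The first result provides the object that we study.

\begin{theorem}\label{thmE}
Equation \eqref{EL} has exactly one solution $u\in\Xc$, up to translations. It is continuous and strictly increasing, and its translates are the class~A minimizers of $\Ec$ in $\Xc$. If $W\in C^2(\R)$, then $u\in C^1(\R)$.
\end{theorem}

We normalize $u(0)=0$ and denote by $X:(-1,1)\to\R$ the inverse of $u$. The kernel enters our estimates through the functions
\[
T(r):=\int_r^\infty K(z)\,dz\qquad\text{and}\qquad h(r):=\int_0^\infty\min\Big\{1,\frac{z^2}{r^2}\Big\}K(z)\,dz.
\]
Both are continuous and non-increasing in $(0,+\infty)$, with limits $+\infty$ at $0$ and $0$ at $+\infty$. For $y>0$ we set $T^{-1}(y):=\min\{r>0:T(r)\le y\}$, and we define $h^{-1}$ in the same way. Given a sequence $\ba=(a_k)_{k\ge1}$ of positive numbers, let
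\begin{equation}\label{Dn}
D_n(\ba):=\sum_{k=1}^nh^{-1}(4^ka_k)+\max_{0\le k_0<\dots<k_l\le n}\ \sum_{j=1}^lT^{-1}\big(2^{k_{j-1}+k_j}a_{k_j}\big).
\end{equation}
The maximum is taken over increasing chains of integers of any length. Note that $D_n$ is non-increasing in each $a_k$. Finally, we define the sequences $\mathbf W^\pm$ by
\[
W_k^+:=\max_{2^{-k-1}\le t\le2^{-k}}W(1-t),\qquad W_k^-:=\min_{2^{-k}\le t\le2^{1-k}}W(1-t).
\]
Our main result is the following.

\begin{theorem}\label{thmD}
For every $n\ge2$,
\begin{equation}\label{main}
\tfrac13\,D_{n-1}\big(2^9\,\mathbf W^+\big)\le X(1-2^{-n})\le9\,D_n\big(2^{-9}\,\mathbf W^-\big).
\end{equation}
In particular, if $W$ is non-increasing in a left neighborhood of $1$ and $a_k:=W(1-2^{-k})$, then
\[
\tfrac13\,D_{n-1}(C\ba)\le X(1-2^{-n})\le9\,D_n(\ba/C),
\]
with $C$ depending only on $W$.
\end{theorem}

The second statement covers all potentials satisfying \eqref{W2}, for any $\gamma\ge\delta\ge2$, and also infinitely flat wells. The first sum in \eqref{Dn} measures the length needed to cross the dyadic levels by diffusion. The second measures the length produced by a succession of long range interactions. For wells of power type the maximum can be evaluated.

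\begin{theorem}\label{thmP}
Let $\gamma>2$ and set
\begin{gather*}
\Lambda(t):=h^{-1}(t^{\gamma-2})+\sum_{j\ge0,\ 2^j\le\log_2(1/t)}T^{-1}\big(t^{\gamma-2+2^{-j}}\big),\\
\Phi(x):=\max\big\{T(x)^{\frac1{\gamma-1}},\,h(x)^{\frac1{\gamma-2}}\big\}.
\end{gather*}
\begin{enumerate}[\rm(i)]
\item If $W(1-t)\ge c\,t^\gamma$ for small $t$, then $X(1-t)\le C\Lambda(t/C)$ for small $t$.
\item If $W(1-t)=O(t^\gamma)$, then $X(1-t)\ge\Lambda(Ct)/C$ for small $t$, and $1-u(x)\ge\Phi(Cx)/C$ for large $x$.
\item If $W(1-t)\asymp t^\gamma$ and $\Phi(x)=O(\Phi(2x))$, then $1-u\asymp\Phi$.
\end{enumerate}
\end{theorem}

One might expect that $1-u\asymp\Phi$ for every kernel. This is false, even under \eqref{rough} and even up to dilations of $x$: see Example~\ref{lacunary}. Thus the terms with $j\ge1$ cannot be removed from $\Lambda$.

The next result locates the boundary between local and non-local decay, and describes the derivative. When it is finite, we write
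\[
m:=\int_0^\infty z^2K(z)\,dz .
\]

\begin{theorem}\label{thmT}
Let \eqref{W2} hold with $\gamma=\delta>2$, and set $q:=\frac2{\gamma-2}$.
\begin{enumerate}[\rm(i)]
\item The following three properties are equivalent:
\[
T(x)=O(x^{-q-2}),\qquad 1-u(x)\asymp x^{-q},\qquad u'(x)\asymp x^{-q-1}.
\]
\item If $K(x)\asymp x^{-1-2\sigma}$ with $0<2\sigma<q+2$, then
\[
1-u(x)\asymp x^{-\frac{2\sigma}{\gamma-1}}\qquad\text{and}\qquad u'(x)\asymp x^{-1-\frac{2\sigma}{\gamma-1}}.
\]
\end{enumerate}
Suppose in addition that $W''(1-t)\sim(\gamma-1)c_W\,t^{\gamma-2}$.
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item The function $x^q(1-u(x))$ has a finite limit $A$ if and only if $x^{q+2}T(x)$ has a finite limit $\tau$. In this case $x^{q+1}u'(x)\to qA$, and $A$ is the positive root of
\begin{equation}\label{root}
c_WA^{\gamma-1}=m\,q(q+1)A+2\tau .
\end{equation}
\item If $K(x)\sim\kappa\,x^{-1-2\sigma}$ with $\kappa>0$ and $0<2\sigma<q+2$, then
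\[
1-u(x)\sim\Big(\frac{\kappa}{\sigma c_W}\Big)^{\frac1{\gamma-1}}x^{-\frac{2\sigma}{\gamma-1}}\qquad\text{and}\qquad u'(x)\sim\frac{2\sigma}{\gamma-1}\,\frac{1-u(x)}x.
\]
\end{enumerate}
\end{theorem}

Parts (i) and (iii) give pointwise information on $u'$ without any pointwise assumption on $K$. For rapidly decaying kernels we can also allow the well to oscillate, with no restriction on $\gamma-\delta$.

\begin{theorem}\label{thmO}
Let \eqref{W2} hold with $\gamma\ge\delta>2$, and let $T(x)=O(x^{-N})$ for every $N$. Then
\[
m\,u'(x)^2\sim2W(u(x)).
\]
\end{theorem}

\begin{rem}
Theorem~\ref{thmD} contains \eqref{oldup} and \eqref{oldlow}. Indeed, under \eqref{rough} and \eqref{W2}, each term on the right of \eqref{main} that involves $W_k^-$ is at most $C2^{k(\gamma-1)/(2s)}$, which gives \eqref{oldup}. Under \eqref{strong}, the chain $0<n-1$ gives $X(1-2^{-n})\ge c\,2^{n(\delta-1)/(2s)}$, which is \eqref{oldlow}. In the setting of \cite{DDPV25}, the higher regularity and the energy growth of $u$ follow from \cite[Proposition~3.13]{CP16} and \cite[Proposition~3.1]{CV18}.

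Our results on $u'$ are less complete than those on $u$. We do not treat irregular tails above the threshold in Theorem~\ref{thmT}(i), and we do not revisit the bounds of \cite{DDPV25,DDV26a} on $u'$ for oscillating wells under \eqref{strong}.
\end{rem}

The proof of Theorem~\ref{thmD} uses no barriers. It rests on the first integral
\begin{equation}\label{formal}
W(t)=\int_{-1}^t\int_t^1T\big(X(b)-X(a)\big)\,db\,da,
\end{equation}
which we use in a mollified form. Identities of Hamiltonian type are due to Cabr\'e and Sire \cite{CS14} for the fractional Laplacian and to Bakker and Scheel \cite{BS18} for convolution operators. The use of the inverse function, in terms of which the energy is convex, goes back to Alberti and Bellettini \cite{AB98}, and our proof of uniqueness is a form of that convexity.

The main difficulty is that an unbounded number of scales may contribute to \eqref{formal} at a given level, whereas each step of a chain in \eqref{Dn} involves only one. Lemma~\ref{cover} shows that such levels account for a small part of the total length.

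Two-sided estimates with constants both inside and outside the comparison function are familiar for sums of independent random variables \cite{HM01}. A threshold relating the tail of the kernel to the degeneracy of the nonlinearity also governs the existence of monostable fronts \cite{AC17}.

\subsection{Organization of the paper}
Section~\ref{secprel} contains a weighted maximum principle and the regularity results that follow from it. In Section~\ref{secint} we derive the first integral and its consequences. The minimizer is constructed in Section~\ref{secmin}. Section~\ref{seccov} deals with the quantity $D_n$, and Section~\ref{secder} with a lemma on $u'$. The theorems are proved in Section~\ref{secproofs}, and Appendix~\ref{app} gives examples.

\section{Preliminaries}\label{secprel}

\subsection{Analytical setting}
If $\phi$ is bounded and of class $C^2$ near $x$, then
\[
L_K\phi(x)=\int_0^\infty\Delta_z\phi(x)K(z)\,dz,\qquad\Delta_z\phi(x):=\phi(x+z)+\phi(x-z)-2\phi(x),
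\]
and $L_K\phi$ is continuous near $x$. If $\phi\in C_c^\infty(\R)$, then $L_K\phi\in L^1(\R)$. Hence, for $g\in L^\infty(\R)$, we may define $L_Kg$ as the distribution $\phi\mapsto\int gL_K\phi$. The two definitions agree on open sets where $g$ is $C^2$.

We write $g_\epsilon$ for the convolution of $g$ with a standard mollifier supported in $[-\epsilon,\epsilon]$, so that $L_Kg_\epsilon=(L_Kg)_\epsilon$. We denote by $C_0(\R)$ the continuous functions vanishing at $\pm\infty$.

We have $T\le h$ and $r^2h(r)=2\int_0^rzT(z)\,dz$. In particular $r^2h(r)$ is non-decreasing, and so
\begin{equation}\label{hscale}
T^{-1}(\theta y)\le h^{-1}(\theta y)\le\theta^{-1/2}h^{-1}(y)\qquad\text{for }\theta\ge1,\ y>0.
\end{equation}

For $\rho>0$, let $L_\rho$ be the operator with kernel $K\one_{\{|z|>\rho\}}$, and let $T_\rho(r):=T(\max\{r,\rho\})$. If $\phi$ and $\phi''$ are bounded, then $L_\rho\phi\to L_K\phi$ uniformly as $\rho\searrow0$. If $g$ is bounded, continuous and non-decreasing, Fubini's Theorem gives
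\begin{equation}\label{Lmu}
L_\rho g(x)=\int_\R\sign(y-x)\,T_\rho(|y-x|)\,dg(y).
\end{equation}

\subsection{A weighted maximum principle}
The next lemma does not use the second condition in \eqref{K2}.

\begin{lemma}\label{touch}
Let $g$ be bounded and continuous, with $L_Kg$ continuous. Let $\psi$ be bounded and of class $C^2$ near $x_0$, with $\psi\ge g$ in $\R$ and $\psi(x_0)=g(x_0)$. Then $L_Kg(x_0)\le L_K\psi(x_0)$.
\end{lemma}

\begin{proof}
Let $\eta(x):=(x-x_0)^2/(1+(x-x_0)^2)$ and $\theta>0$. The function $\psi_\epsilon-g_\epsilon+\theta\eta$ lies above $\theta\eta$, and its value at $x_0$ tends to $0$ with $\epsilon$. For small $\epsilon$ it thus has a global minimum point $x_\epsilon$, and $x_\epsilon\to x_0$. At this point $(L_Kg)_\epsilon\le(L_K\psi)_\epsilon+\theta L_K\eta$. Let $\epsilon\to0$ and then $\theta\to0$.
\end{proof}

For $N>0$ we set $J:=\min\{K,N\}\one_{[-1,1]}$. By \eqref{K2}, $\|J\|_1\to+\infty$ as $N\to+\infty$.

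\begin{lemma}\label{weight}
Let $\omega\in C^2(\R)$ be positive and bounded, with
\begin{equation}\label{wcond}
\int_0^\infty|\Delta_z\omega(x)|K(z)\,dz\le C_1\,\omega(x)\qquad\text{for all }x\in\R.
\end{equation}
Let $g\in C_0(\R)$ solve $L_Kg=bg+f$, with $b$, $f$ continuous and $|b|\le C_1$. If $\|J\|_1>2C_1$, then
\[
\sup_\R\frac{|g|}\omega\le\frac1{\|J\|_1-2C_1}\,\sup_\R\frac{|J*g-f|}\omega .
\]
\end{lemma}

\begin{proof}
Call $B$ the right-hand side, which we may assume finite. Suppose that $S:=\sup(g-B\omega)>0$. Then $S$ is attained at some $x_0$. We have $L_{K-J}\,g=(b+\|J\|_1)g+f-J*g$. Lemma~\ref{touch}, with kernel $K-J$ and $\psi:=B\omega+S$, gives at $x_0$
\[
(\|J\|_1-C_1)(B\omega+S)-(\|J\|_1-2C_1)B\omega\le C_1B\omega .
\]
This means $S\le0$, a contradiction. The same argument applies to $-g$.
\end{proof}

\subsection{Regularity results}

\begin{prop}\label{reg}
Every solution $u\in\Xc$ of \eqref{EL} is uniformly continuous. If $u$ is non-decreasing, then it is strictly increasing. If moreover $W\in C^2(\R)$, then $w:=u'$ belongs to $C_0(\R)$ and
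\begin{equation}\label{lin}
L_Kw=W''(u)\,w .
\end{equation}
\end{prop}

\begin{proof}
Let $g\in\Xc$ or $g\in L^1\cap L^\infty$, and assume that $L_Kg\in L^\infty$. Then $g_\epsilon(\cdot+\tau)-g_\epsilon\in C_0(\R)$, and Lemma~\ref{weight} with $\omega=1$ and $C_1=0$ yields
\[
\|g_\epsilon(\cdot+\tau)-g_\epsilon\|_\infty\le\frac{\|J(\cdot+\tau)-J\|_1\|g\|_\infty+2\|L_Kg\|_\infty}{\|J\|_1}.
\]
Choosing first $N$ large and then $\tau$ small, we see that the $g_\epsilon$ have a common modulus of continuity. So $g$ has a uniformly continuous representative. This applies to $g=u$.

Let $u$ be non-decreasing, and suppose that $I$ is a maximal open interval on which $u$ is constant. By \eqref{EL} and \eqref{Lmu}, for $x<x'$ in $I$,
\[
0=L_Ku(x')-L_Ku(x)=\int_{\R\setminus I}\big|T(|y-x'|)-T(|y-x|)\big|\,du(y).
\]
The interval $I$ has a finite endpoint $y_0$, which lies in the support of $du$. Hence $T(|y_0-x|)$ is constant for $x\in I$. This contradicts $T(0^+)=+\infty$.

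Now let $W\in C^2(\R)$ and $\tau>0$. The function $g:=u(\cdot+\tau)-u\ge0$ has integral $2\tau$, so $|J*g|\le2N\tau$. It solves $L_Kg=bg$, with $b$ continuous and bounded independently of $\tau$. Lemma~\ref{weight} gives $g\le C\tau$. Thus $w\in L^1\cap L^\infty$, and \eqref{lin} follows by differentiation. By the first step $w$ is uniformly continuous. Being integrable, it belongs to $C_0(\R)$.
\end{proof}

\section{A first integral and its consequences}\label{secint}

Let $g$ be continuous and non-decreasing, with finite limits $g_-<g_+$ at $\mp\infty$. Set $Y(t):=\min\{x:g(x)\ge t\}$ for $t\in(g_-,g_+)$. The measure $dg$ is the image of the Lebesgue measure under the strictly increasing map $Y$. Hence \eqref{Lmu} and antisymmetry give, for every bounded measurable $\zeta$,
\begin{equation}\label{ident}
\int_{g_-}^{g_+}\zeta(t)\,L_\rho g(Y(t))\,dt=\iint_{g_-<a<b<g_+}\big(\zeta(a)-\zeta(b)\big)\,T_\rho\big(Y(b)-Y(a)\big)\,da\,db .
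\end{equation}
In this section $u\in\Xc$ is a strictly increasing solution of \eqref{EL}, with inverse $X$.

\subsection{Three inequalities}
We define
\[
H[u](x):=\iint_{y<x<z}T(z-y)\,du(y)\,du(z).
\]
Apply \eqref{ident} to $g=u_\epsilon$ and $\zeta=\one_{(-1,u_\epsilon(x))}$, and let $\rho\searrow0$. We find $H[u_\epsilon](x)=\int_{-\infty}^xu_\epsilon'\,L_Ku_\epsilon$. Since $u$ is uniformly continuous, $L_Ku_\epsilon-W'(u_\epsilon)\to0$ uniformly. Therefore
\begin{equation}\label{ham}
H[u_\epsilon]\to W(u)\quad\text{uniformly in $\R$, as }\epsilon\to0 .
\end{equation}

\begin{prop}\label{three}
For all $y<x<z$,
\begin{gather}
\big(u(x)-u(y)\big)\big(u(z)-u(x)\big)\,T(z-y)\le W(u(x)),\label{ineqA}\\
\big(u(z)-u(y)\big)^2\,h(z-y)\le64\max_{[y,z]}W(u),\label{ineqB}\\
\min_{[y,z]}W(u)\le64\,(1-u(y))^2\,h(z-y)+(1-u(y))\int_{-\infty}^yT\Big(\frac{y+z}2-\xi\Big)\,du(\xi).\label{ineqC}
\end{gather}
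\end{prop}

\begin{proof}
By \eqref{ham}, it is enough to prove these inequalities for any smooth, strictly increasing $u\in\Xc$, with $H[u]$ in place of $W(u)$. Then \eqref{ineqA} is obtained by restricting the integral to $(y,x)\times(x,z)$.

Set $d:=z-y$ and $\beta:=u(z)-u(y)$. For $0<e<\beta/4$ we have
\[
\int_{u(y)}^{u(z)-e}\big(X(a+e)-X(a)\big)\,da\le ed .
\]
By Chebyshev's inequality, $X(a+e)-X(a)\le4ed/\beta$ on a subset of $(u(y),u(z)-e)$ of measure at least $\beta/2$. Consequently
\begin{align*}
\beta\sup_{[y,z]}H[u]&\ge\int_{u(y)}^{u(z)}H[u](X(t))\,dt\ge\iint_{u(y)<a<b<u(z)}(b-a)\,T\big(X(b)-X(a)\big)\,da\,db\\
&\ge\frac\beta2\int_0^{\beta/4}e\,T\Big(\frac{4ed}\beta\Big)\,de=\frac{\beta^3h(d)}{64}.
\end{align*}
This is \eqref{ineqB}.

Let $\mu$ be the restriction of $du$ to $(y,+\infty)$, whose mass is $\theta:=1-u(y)$. By the weak type inequality of F.~Riesz, each of the two one-sided maximal functions of $\mu$ exceeds $8\theta/d$ on a set of measure at most $d/8$. So there is $\bar x\in[\frac{y+z}2,z]$ such that
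\[
\max\big\{\mu([\bar x-r,\bar x]),\,\mu([\bar x,\bar x+r])\big\}\le8\theta\min\{1,r/d\}\qquad\text{for all }r>0 .
\]
The pairs of points lying to the right of $y$ contribute to $H[u](\bar x)$ at most
\[
\int_0^\infty\mu([\bar x-r,\bar x])\,\mu([\bar x,\bar x+r])\,K(r)\,dr\le64\,\theta^2h(d).
\]
The remaining pairs contribute at most $\theta\int_{-\infty}^yT(\frac{y+z}2-\xi)\,du(\xi)$. This proves \eqref{ineqC}.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{uniq}
Every solution $v\in\Xc$ of \eqref{EL} is a translate of $u$.
\end{prop}

\begin{proof}
By Proposition~\ref{reg}, $v$ is uniformly continuous. We choose $\rho=\rho(\epsilon)\to0$ so small that $L_\rho v_\epsilon-W'(v_\epsilon)$ and $L_\rho u_\epsilon-W'(u_\epsilon)$ tend to $0$ uniformly.

The function $v_\epsilon^*(x):=\sup_{y\le x}v_\epsilon(y)$ is continuous and non-decreasing, with limits $-1$ and $S_\epsilon:=\sup v_\epsilon\ge1$. For $t\in(-1,S_\epsilon)$, let $Y_\epsilon(t)$ be the first point where $v_\epsilon=t$. At this point $v^*_\epsilon$ touches $v_\epsilon$ from above, so
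\[
g_\epsilon(t):=L_\rho v_\epsilon^*(Y_\epsilon(t))\ge L_\rho v_\epsilon(Y_\epsilon(t))=W'(t)+o(1),
\]
uniformly in $t$. On the other hand, \eqref{ident} with $\zeta=1$ gives $\int_{-1}^{S_\epsilon}(g_\epsilon-W')=-W(S_\epsilon)\le0$. Hence $g_\epsilon\to W'$ in $L^1(-1,1)$.

Let $X_\epsilon$ be the inverse of $u_\epsilon$. Set $\zeta_\epsilon:=\frac\pi2+\arctan(Y_\epsilon-X_\epsilon)$ in $(-1,1)$ and $\zeta_\epsilon:=0$ in $[1,S_\epsilon)$. We write \eqref{ident} for $v^*_\epsilon$ and for $u_\epsilon$, subtract, and discard the non-negative contribution of $\{a<1\le b\}$. This gives
\[
\iint_{-1<a<b<1}\big(\zeta_\epsilon(a)-\zeta_\epsilon(b)\big)\Big(T_\rho\big(Y_\epsilon(b)-Y_\epsilon(a)\big)-T_\rho\big(X_\epsilon(b)-X_\epsilon(a)\big)\Big)\,da\,db\le o(1).
\]
The integrand is non-negative because $T_\rho$ is non-increasing.

Let $Y(t)$ be the first point where $v=t$. The function $Y$ is strictly increasing, $Y_\epsilon\to Y$ at its continuity points, and $X_\epsilon\to X$. By Fatou's Lemma the limit integrand vanishes a.e. Its first factor vanishes only if $Y(b)-Y(a)=X(b)-X(a)$. Thus
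\begin{equation}\label{TT}
T\big(Y(b)-Y(a)\big)=T\big(X(b)-X(a)\big)
\end{equation}
for a.e.\ $a<b$. Since $X$ is continuous and $T(0^+)=+\infty$, this excludes jumps of $Y$. So \eqref{TT} holds for all $a<b$.

The function $T$ takes all but countably many positive values exactly once. Hence there are $r_j\searrow0$ such that $T(r)=T(r_j)$ only for $r=r_j$. By \eqref{TT}, the continuous function $Y(u(x))-x$ has all the periods $r_j$, so it equals a constant $x_0$. Then $v(x+x_0)=v(Y(u(x)))=u(x)$.
\end{proof}

\section{Minimizing the energy in intervals}\label{secmin}

As in \cite{PSV13,CP16,DDPV25}, we start from monotone minimizers in long intervals. A pigeonhole choice of their lengths replaces the dilation argument, and with it the slow oscillation assumption, of \cite{DDPV25}.

\begin{prop}\label{exist}
There is a non-decreasing class~A minimizer $u\in\Xc$. Every class~A minimizer in $\Xc$ solves \eqref{EL}.
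\end{prop}

\begin{proof}
\emph{Step 1: monotone minimizers in intervals.} For $R\ge1$, let $\mathcal A_R$ be the set of measurable $v:\R\to[-1,1]$ equal to $-1$ in $(-\infty,0]$ and to $1$ in $[R,+\infty)$. Let $e(R)$ be the infimum of $\Ec(\cdot\,;(0,R))$ in $\mathcal A_R$. It is finite, since a Lipschitz function $\bar v\in\mathcal A_R$ has finite energy. For $v\in\mathcal A_R$ and $\alpha,\beta\ge0$, a direct computation gives
\begin{equation}\label{enlarge}
\Ec(v;(-\alpha,R+\beta))=\Ec(v;(0,R))+2\int_R^{R+\alpha+\beta}T .
\end{equation}

By \eqref{K2} and the Riemann-Lebesgue Lemma, the symbol
\begin{equation}\label{symbol}
\Psi(\xi):=\int_\R(1-\cos\xi z)K(z)\,dz
\end{equation}
tends to $+\infty$ as $|\xi|\to+\infty$. A bound on the energy of $v\in\mathcal A_R$ gives a bound on $\int\Psi\,|\widehat{v-\bar v}|^2$. Hence sets of bounded energy are precompact in $L^2(0,R)$. By Fatou's Lemma, the minimizers form a non-empty compact set. Let $v_R$ be a minimizer with the least integral over $(0,R)$.

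Let $\tau>0$, $v^\tau:=v_R(\cdot+\tau)$ and $I:=(-\tau,R)$. We have the standard inequality
\[
\Ec(\min\{v_R,v^\tau\};I)+\Ec(\max\{v_R,v^\tau\};I)\le\Ec(v_R;I)+\Ec(v^\tau;I).
\]
The minimum belongs to $\mathcal A_R$, and the maximum is a translate of an element of $\mathcal A_R$. By \eqref{enlarge}, $\min\{v_R,v^\tau\}$ is a minimizer too. The choice of $v_R$ then gives $v_R\le v^\tau$ a.e. So we may take $v_R$ non-decreasing.

\emph{Step 2: choice of the lengths.} The function $\tilde e(R):=e(R)-2\int_1^RT$ satisfies $\tilde e(R)\ge-o(R)$. Hence for each integer $j\ge1$ there is $R_j$ with $\tilde e(R_j)-\tilde e(R_j+2j)\le1/j$. By \eqref{enlarge}, this means that
\begin{equation}\label{almost}
\Ec\big(v_{R_j};(-j,R_j+j)\big)\le e(R_j+2j)+1/j .
\end{equation}
Let $u_j$ be a translate of $v_{R_j}$ with $x\,u_j(x)\ge0$ for all $x$. By Helly's Theorem, a subsequence converges pointwise to a non-decreasing $u$ with $x\,u(x)\ge0$.

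For $v\in L^\infty(\R)$ and $\phi\in C_c^\infty(\R)$, set
\[
Q(v,\phi):=-\int_\R vL_K\phi+\frac14\iint_{\R^2}|\phi(x)-\phi(y)|^2K(x-y)\,dx\,dy+\int_\R\big(W(v+\phi)-W(v)\big).
\]
If $\phi\in C_c^\infty(I)$ and $\Ec(v;I)<+\infty$, then $Q(v,\phi)=\Ec(v+\phi;I)-\Ec(v;I)$. Truncation at $\pm1$ does not increase the energy, so \eqref{almost} gives $Q(u_j,\phi)\ge-1/j$ for $\phi\in C_c^\infty(-j,j)$. By dominated convergence,
\begin{equation}\label{Qpos}
Q(u,\phi)\ge0\qquad\text{for all }\phi\in C_c^\infty(\R).
\end{equation}
Replacing $\phi$ by $\pm\theta\phi$ with $\theta\searrow0$, we obtain \eqref{EL}. The same deduction applies to any class~A minimizer in $\Xc$.

\emph{Step 3: conclusion.} For $0\le\eta\in C_c^\infty(\R)$,
\[
\iint_{\R^2}\eta(x)|u_\epsilon(x)-u_\epsilon(y)|^2K(x-y)\,dx\,dy=\int_\R u_\epsilon^2\,L_K\eta-2\int_\R\eta\,u_\epsilon L_Ku_\epsilon .
\]
The right-hand side is bounded uniformly in $\epsilon$. So $u$ has finite energy in bounded intervals, and it is a class~A minimizer by \eqref{Qpos}.

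Let $u_+\in[0,1]$ be the limit of $u$ at $+\infty$. Translating $\phi$ to $+\infty$ in \eqref{Qpos}, we get $Q(u_+,\phi)\ge0$. We apply this to $\phi(\cdot/R)$, for which the first term of $Q$ vanishes and the second is $O(Rh(R))=o(R)$. It follows that $\int(W(u_+ +\phi)-W(u_+))\ge0$ for all $\phi$. Letting $\phi$ approximate $(1-u_+)\one_{(0,1)}$, we find $W(u_+)=0$, that is, $u_+=1$. In the same way, $u\to-1$ at $-\infty$.
\end{proof}

\section{Two lemmata on the quantity $D_n$}\label{seccov}

The following lemma is the core of the upper bound in Theorem~\ref{thmD}.

\begin{lemma}\label{cover}
Let $0=x_0<x_1<\dots<x_n$ and $d_k:=x_k-x_{k-1}$. Let $\ba$ be a positive sequence such that
\begin{equation}\label{hyp}
2^9a_k\le2^8\,4^{-k}h(d_k)+2^{1-k}\sum_{i=0}^{k-1}2^{-i}\,T\Big(\frac{x_k-x_i}2\Big)\qquad\text{for }1\le k\le n.
\end{equation}
Then $x_n\le9D_n(\ba)$.
\end{lemma}

\begin{proof}
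Write $D_n(\ba)=D'+D''$, where $D'$ is the first sum in \eqref{Dn} and $D''$ is the maximum. We divide the indices $1\le k\le n$ into three classes and estimate the sum of the $d_k$ in each.

The first class consists of the $k$ with $d_k\le h^{-1}(4^ka_k)$. It contributes at most $D'$.

The second class consists of the remaining $k$ for which there is $0\le j<k$ with
\[
x_k-x_j\le4\,T^{-1}(2^{j+k}a_k).
\]
Pick one such $j$ for each $k$. From the intervals $(x_j,x_k]$ extract a minimal subfamily with the same union, and order it from left to right. The intervals in odd position are pairwise disjoint, and so are those in even position. The pairs $(j,k)$ of a disjoint family are steps of a single chain. Hence the second class contributes at most $8D''$.

To treat the third class, made of all the other indices, we define for $0\le i<k\le n$
\[
j(i,k):=\min\big\{j\ge0:\ x_k-x_j\le2(x_k-x_i)\big\}\le i,\qquad S_k:=\sum_{i=0}^{k-1}2^{\,j(i,k)-i}.
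\]
Let $k$ be in the third class. Then $h(d_k)\le4^ka_k$. Moreover, with $j=j(i,k)$,
\[
\frac{x_k-x_i}2\ge\frac{x_k-x_j}4>T^{-1}(2^{j+k}a_k),\qquad\text{so that}\qquad T\Big(\frac{x_k-x_i}2\Big)\le2^{j+k}a_k .
\]
Inserting these bounds in \eqref{hyp}, we obtain $2^9\le2^8+2S_k$. That is, $S_k\ge128$.

We claim that $S_k$ is bounded on average:
\begin{equation}\label{average}
\sum_{k=1}^nd_kS_k\le6x_n .
\end{equation}
The terms with $j(i,k)=0$ add up to at most $2x_n$. Now fix $1\le j\le i<n$. If $k>i$ and $j(i,k)=j$, then $x_k-x_{j-1}>2(x_k-x_i)$, that is, $x_k-x_i<x_i-x_{j-1}$. So the sum of the $d_k$ over these $k$ is at most $x_i-x_{j-1}=d_j+\dots+d_i$. Therefore the terms with $j(i,k)\ge1$ add up to at most
\[
\sum_{l=1}^nd_l\sum_{j\le l\le i}2^{j-i}\le4x_n ,
\]
which proves \eqref{average}.

Thus the third class contributes at most $\frac6{128}x_n$. Altogether $x_n\le D'+8D''+\frac6{128}x_n$, and the lemma follows.
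\end{proof}

\begin{lemma}\label{eval}
Let $\gamma>2$ and $\bg:=(2^{-\gamma k})_{k\ge1}$. Then
\[
c\,\Lambda(2^{-n})\le D_n(\bg)\le C\Lambda(2^{-n})\qquad\text{for all }n\ge1,
\]
with $c$ and $C$ depending only on $\gamma$.
\end{lemma}

\begin{proof}
Set $\nu:=\gamma-2$, $r_*:=h^{-1}(2^{-\nu n})$ and $r(\theta):=T^{-1}(2^{-\nu n-\theta})$. The function $r$ is non-decreasing, and
\[
\Lambda(2^{-n})=r_*+\sum_{1\le2^j\le n}r(n2^{-j}).
\]
By \eqref{hscale}, the first sum in $D_n(\bg)$ lies between $r_*$ and $Cr_*$. A step of a chain from $n-\alpha$ to $n-\beta$, with $\alpha>\beta\ge0$, contributes $r(\alpha-(1+\nu)\beta)$.

Consider any chain. A step with $\alpha\le(1+\nu/2)\beta$ contributes at most $r(-\nu\beta/2)\le2^{-\nu\beta/4}r_*$, by \eqref{hscale}. Different steps have different $\beta$, so these steps add up to at most $Cr_*$. From each of the other steps to the next one, $\alpha$ decreases at least by the factor $1+\nu/2$. So at most $C$ of them have $\alpha\in(n2^{-j-1},n2^{-j}]$, and each of these contributes at most $r(n2^{-j})$. Since $\alpha\ge1$, only indices with $2^j\le n$ occur. This proves the upper bound.

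For the lower bound, fix an integer $b$ with $2^b\ge2(1+\nu)$, and let $L$ be the largest integer with $2^{bL}\le n$. The chains $0<n$ and $n-2^{bL}<\dots<n-2^b<n-1<n$ give
\[
D_n(\bg)\ge r(n)\qquad\text{and}\qquad D_n(\bg)\ge\sum_{l=0}^Lr(2^{bl-1}).
\]
At most $b+1$ of the numbers $n2^{-j}\in[1,n]$ exceed $2^{bL-1}$, and at most $b$ of them lie in each interval $(2^{b(l-1)-1},2^{bl-1}]$. Hence $\sum_jr(n2^{-j})\le(2b+1)D_n(\bg)$.
\end{proof}

\section{A useful lemma on the derivative}\label{secder}

In this section $m<+\infty$, $W\in C^2(\R)$ and $W''(1)=0$. We let $u\in\Xc$ be an increasing solution of \eqref{EL} and set $w:=u'$. The function $M(z):=\int_{|z|}^\infty T$ is integrable, with $\int_\R M=m$. By Taylor's formula,
\begin{equation}\label{LM}
L_K\phi=M*\phi''\qquad\text{for }\phi\in C_c^\infty(\R).
\end{equation}
In the notation of \eqref{symbol}, $\widehat M(\xi)=\Psi(\xi)/\xi^2$ for $\xi\ne0$ and $\widehat M(0)=m$. So $\widehat M$ has no zeros. By Wiener's Theorem \cite[Chapter~9]{Ru91}, a bounded function $g$ with $M*g=0$ vanishes. It follows that
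\begin{equation}\label{liou}
\text{every bounded solution of $L_Kg=0$ in $\R$ is constant.}
\end{equation}
Indeed, $M*g$ is affine by \eqref{LM}. Being bounded, it equals a constant $mg_0$, and then $M*(g-g_0)=0$.

\begin{lemma}\label{slow}
Let $\omega:\R\to(0,+\infty)$ be bounded and non-increasing, and let $\ell(x)\to+\infty$ as $x\to+\infty$. Assume that, for large $x$,
\[
u(x+1)-u(x)\le C\omega(x),\qquad\omega(x-\ell(x))\le C\omega(x),\qquad T(\ell(x)/2)=o(\omega(x)).
\]
Then $w\le C\omega$ in $\R$, and $w(x+z)-w(x)=o(\omega(x))$ as $x\to+\infty$, for every fixed $z$.
\end{lemma}

\begin{proof}
Since $\omega$ is bounded away from $0$ on left half-lines, we have $\omega(x-1)\le C\omega(x)$ and $u(x+1)-u(x)\le C\omega(x)$ for all $x\in\R$. So the mollification $\omega_1$ is comparable to $\omega$, and $|\omega_1''|\le C\omega$. We have $|\Delta_z\omega_1(x)|\le C\min\{1,z^2\}$ for all $x$ and $z$. For large $x$ and $0<z\le\ell(x)$, this improves to $C\omega(x)\min\{1,z^2\}$. As $T(\ell(x))\le C\omega(x)$, the function $\omega_1$ satisfies \eqref{wcond}.

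Now $J*w(x)\le N(u(x+1)-u(x-1))\le CN\omega(x)$. By \eqref{lin} and Lemma~\ref{weight}, $w\le C\omega$. We then apply Lemma~\ref{weight} to $g:=w(\cdot+\tau)-w$, where $|\tau|\le1$, with $b=0$ and $|f|=|L_Kg|\le C\omega$. For all large $N$ we get
\[
\sup_\R\frac{|w(\cdot+\tau)-w|}\omega\le C\,\frac{1+\|J(\cdot+\tau)-J\|_1}{\|J\|_1},
\]
with $C$ independent of $N$ and $\tau$. Hence the left-hand side tends to $0$ with $\tau$.

Let $R_j\to+\infty$ and $g_j:=w(R_j+\cdot)/\omega(R_j)$. These functions are uniformly bounded in $[-\ell(R_j),+\infty)$ and locally equicontinuous. A subsequence converges locally uniformly to a bounded function $g$. For $\phi\in C_c^\infty(\R)$ and large $j$,
\[
\int_{-\infty}^{-\ell(R_j)}g_j\,|L_K\phi|\le\|w\|_\infty\|\phi\|_1\frac{T(\ell(R_j)/2)}{\omega(R_j)}\to0 .
\]
Therefore $\int gL_K\phi=\lim_j\int W''(u(R_j+\cdot))\,g_j\,\phi=0$. By \eqref{liou}, $g$ is constant. Since the sequence $R_j$ is arbitrary, the second claim follows.
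\end{proof}

\section{Proofs of the main theorems}\label{secproofs}

\subsection*{Proof of Theorem~\ref{thmE}}
Proposition~\ref{exist} gives a non-decreasing class~A minimizer $u\in\Xc$ solving \eqref{EL}. Its regularity and strict monotonicity follow from Proposition~\ref{reg}. By Proposition~\ref{uniq}, every solution in $\Xc$, and hence every class~A minimizer in $\Xc$, is a translate of $u$.\qed

\medskip
From now on we write $v:=1-u$ and, if $W\in C^2(\R)$, $w:=u'$ and $V:=W''(u)$.

\subsection*{Proof of Theorem~\ref{thmD}}
Let $x_k:=X(1-2^{-k})$ and $d_k:=x_k-x_{k-1}$, so that $x_0=0$. For $0\le i<k$, we use \eqref{ineqA} at the points $x_i<x_k<x_{k+1}$, and \eqref{ineqB} in $[x_k,x_{k+1}]$. We get
\[
T(x_{k+1}-x_i)\le4\cdot2^{i+k}W_k^+\qquad\text{and}\qquad h(d_{k+1})\le2^8\,4^kW_k^+ .
\]
So the first sum in $D_{n-1}(2^9\mathbf W^+)$ is at most $\sum_{k<n}d_{k+1}\le x_n$. Each chain contributes at most $\sum_j(x_{k_j}-x_{k_{j-1}}+d_{k_j+1})\le2x_n$. This proves the lower bound in \eqref{main}.

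Next we use \eqref{ineqC} in $[x_{k-1},x_k]$. The measure $du$ gives mass $1$ to $(-\infty,x_0]$ and mass $2^{-i}$ to $(x_{i-1},x_i]$. Also, $\frac{x_{k-1}+x_k}2-x_i\ge\frac{x_k-x_i}2$ for $i<k$. Hence \eqref{hyp} holds with $a_k=2^{-9}W_k^-$, and Lemma~\ref{cover} gives the upper bound.

If $W$ is non-increasing in a left neighborhood of $1$, then $W_k^\pm=W(1-2^{-k})$ for all large $k$. This gives the last statement.\qed

\subsection*{Proof of Theorem~\ref{thmP}}
Let $\nu$ and $\bg$ be as in Lemma~\ref{eval} and its proof. Shifting all the indices in \eqref{Dn} by an integer $N\ge1$, we see that
\[
D_n(\theta\bg)\le D_{n+N}(2^{\nu N}\theta\bg)\qquad\text{for every }\theta>0 .
\]
In case (i) we have $2^{-9}\mathbf W^-\ge2^{-\nu N}\bg$ for some $N$, so $X(1-2^{-n})\le9D_{n+N}(\bg)$. In case (ii) we have $2^9\mathbf W^+\le2^{\nu N}\bg$ for some $N$, so $X(1-2^{-n})\ge\frac13D_{n-1-N}(\bg)$ for large $n$. The bounds on $X$ follow from Lemma~\ref{eval}, since $X(1-t)$ and $\Lambda(t)$ are non-increasing in $t$.

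The generalized inverse of $\Phi$ is $\Phi^{-1}(t)=\max\{T^{-1}(t^{\gamma-1}),h^{-1}(t^{\gamma-2})\}$. With $\theta:=(\gamma-\frac32)/(\gamma-1)\in(0,1)$, we have for small $t$
\begin{equation}\label{LPhi}
\Phi^{-1}(t)\le\Lambda(t)\le2\Phi^{-1}(t)+\Phi^{-1}(t^\theta)\log_2\log_2(1/t).
\end{equation}
In case (ii) the first inequality gives $Cx\ge\Phi^{-1}(Cv(x))$, that is, $\Phi(Cx)\le Cv(x)$.

In case (iii) there is $N$ such that $\Phi(x)/\Phi(y)\le C(y/x)^N$ for all large $x\le y$. Hence $\Phi^{-1}(t^\theta)\le Ct^{(1-\theta)/N}\Phi^{-1}(t)$, and $\Lambda\asymp\Phi^{-1}$ by \eqref{LPhi}. Then (i) and (ii) give $\Phi(Cx)/C\le v(x)\le C\Phi(x/C)$, and so $v\asymp\Phi$.\qed

\subsection*{Proof of statements (i) and (iii) of Theorem~\ref{thmT}}
Note that $W(1-t)\asymp t^\gamma$, $q(\gamma-1)=q+2$ and $q\gamma/2=q+1$. If $w\asymp x^{-q-1}$, then $v\asymp x^{-q}$ by integration. If $v=O(x^{-q})$, then $T=O(x^{-q-2})$ by Theorem~\ref{thmP}(ii). So in both statements we may assume that $T=O(x^{-q-2})$.

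Then $m<+\infty$, $h\sim mx^{-2}$ and $\Phi\asymp x^{-q}$. By Theorem~\ref{thmP}(iii), $v\asymp x^{-q}$, and thus $V\asymp x^{-2}$. By \eqref{ineqB}, $u(x+1)-u(x)\le Cx^{-q-1}$. Therefore Lemma~\ref{slow} applies with $\omega(x):=\max\{1,x\}^{-q-1}$ and $\ell(x):=x/2$. With dominated convergence, it gives
\[
\int_{x/2}^\infty M(x-y)w(y)\,dy=m\,w(x)+o(x^{-q-1}).
\]
The quantity $x^{q+1}|M(x-y)-M(x)|$ is bounded for $y<x/2$, and tends to $0$ for fixed $y$. Since $\int_\R w=2$, we also have
\[
\int_{-\infty}^{x/2}M(x-y)w(y)\,dy=2M(x)+o(x^{-q-1}).
\]
By \eqref{LM}, $(M*w)'=W'(u)$. So the function $P:=M*w-2M$ satisfies, for $x>0$,
\begin{equation}\label{Peq}
P=m\,w+o(x^{-q-1}),\qquad P'=W'(u)+2T,\qquad P''=Vw-2K\le Vw .
\end{equation}

Let $R_j\to+\infty$. Since $|P'|\le Cx^{-q-2}$ for large $x$, the functions $R_j^{q+1}P(R_j\,\cdot)$ are uniformly bounded and uniformly Lipschitz on compact subsets of $(0,+\infty)$. By \eqref{Peq}, along a subsequence,
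\[
R_j^{q+1}w(R_j\,\cdot)\to G\quad\text{and}\quad R_j^q\,v(R_j\,\cdot)\to U\qquad\text{locally uniformly in }(0,+\infty).
\]
Here $G=-U'\ge0$ is locally Lipschitz, $cx^{-q}\le U\le Cx^{-q}$ in $(0,+\infty)$, and $mG''\le Cx^{-2}G$ in the sense of distributions. As $G\not\equiv0$, the strong maximum principle gives $G(1)>0$. The sequence $R_j$ is arbitrary, so $w\ge cx^{-q-1}$ for large $x$. This completes the proof of (i).

In the setting of (iii), $-W'(1-t)\sim c_Wt^{\gamma-1}$. Along a further subsequence, $R_j^{q+2}T(R_j\,\cdot)$ converges pointwise to a non-increasing function $T_\infty$. By \eqref{Peq},
\begin{equation}\label{ode}
m\,U''=c_WU^{\gamma-1}-2T_\infty\qquad\text{in }(0,+\infty).
\end{equation}
If $x^qv\to A$, then $A>0$ and $U=Ax^{-q}$. Hence $T_\infty=\tau x^{-q-2}$, with $\tau$ given by \eqref{root}. This holds a.e., and then everywhere by monotonicity. So $x^{q+2}T(x)\to\tau$.

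Conversely, let $x^{q+2}T(x)\to\tau$. The function $Z(y):=e^{qy}U(e^y)$ lies between two positive constants. By \eqref{ode} it solves
\[
m\big(Z''-(2q+1)Z'\big)=F(Z)\quad\text{in }\R,\qquad F(Z):=c_WZ^{\gamma-1}-mq(q+1)Z-2\tau .
\]
Since $F(Z)/Z$ is increasing, \eqref{root} has a unique positive root $A$, with $F<0$ in $(0,A)$ and $F>0$ in $(A,+\infty)$. There is a sequence along which $Z\to\sup Z$, $Z'\to0$ and $\limsup Z''\le0$. Hence $F(\sup Z)\le0$. Likewise $F(\inf Z)\ge0$. So $Z\equiv A$, which gives $U(1)=A$ and $G(1)=qA$. This proves (iii).\qed

\subsection*{Proof of statements (ii) and (iv) of Theorem~\ref{thmT}}
Set $\lambda:=2\sigma/(\gamma-1)$. We have $T\asymp x^{-2\sigma}$ and $h(x)=O(x^{-\min\{2\sigma,2\}}\log x)$. The assumption $2\sigma<q+2$ gives $\lambda(\gamma-2)<\min\{2\sigma,2\}$. So $\Phi\asymp x^{-\lambda}$, and Theorem~\ref{thmP}(iii) yields
\begin{equation}\label{heavy}
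v\asymp x^{-\lambda},\qquad V\asymp x^{\lambda-2\sigma},\qquad h=o(V).
\end{equation}

We bound $w$ from above with a barrier of the type used in \cite[Sections~5 and~7]{DDPV25}. Let $\phi(x):=(R_0^2+x^2)^{-(1+\lambda)/2}$, so that $\|\phi\|_1=CR_0^{-\lambda}$. Splitting the integral at $z=x/2$, we find for $x\ge R_0$ and $R_0$ large
\[
L_K\phi(x)\le Ch(x)\phi(x)+CR_0^{-\lambda}x^{-1-2\sigma},\qquad V(x)\phi(x)\ge c\,x^{-1-2\sigma},
\]
with constants independent of $R_0$. By \eqref{heavy}, we can fix $R_0$ so that $L_K\phi\le\frac12V\phi$ in $[R_0,+\infty)$.

Let $B$ be so large that $w\le B\phi$ in $[0,R_0]$. If $S:=\sup_{x\ge0}(w-B\phi)$ is positive, it is attained at some $x_0>R_0$. Lemma~\ref{touch} with $\psi:=B\phi+S+w\one_{(-\infty,0)}$ then gives, at $x_0$,
\[
BV\phi\le Vw\le\tfrac12BV\phi+Cx_0^{-1-2\sigma}.
\]
This is impossible for large $B$. Hence $w\le Cx^{-1-\lambda}$.

Now fix $\epsilon\in(0,\frac14)$ and a smooth $\eta:\R\to[0,2]$ with $\eta(1)=0$ and $\eta=2$ outside $(1-\epsilon,1+\epsilon)$. For large $R$, let $B_R:=\sup_{[R/2,\infty)}w\le CR^{-1-\lambda}$. In $[R/2,+\infty)$, the function $w+B_R\,\eta(\cdot/R)$ has a minimum point $y_-$, and $w-B_R\,\eta(\cdot/R)$ has a maximum point $y_+$. They satisfy
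\[
|y_\pm-R|\le\epsilon R\qquad\text{and}\qquad w(y_-)\le w(R)\le w(y_+).
\]
We apply Lemma~\ref{touch}, from above at $y_+$ and from below at $y_-$. The test functions equal $w$ in $(-\infty,R/2)$, and equal $\pm B_R\,\eta(\cdot/R)$ plus a constant in $[0,B_R]$ elsewhere. We obtain
\begin{equation}\label{twosided}
\pm\Big(V(y_\pm)w(y_\pm)-\int_{-\infty}^{R/2}w(y)K(y_\pm-y)\,dy\Big)\le C_\epsilon B_R\,h(R)=o(R^{-1-2\sigma}).
\end{equation}
The integral is at least $cR^{-1-2\sigma}$. Hence $w(R)\ge w(y_-)\ge cR^{-1-\lambda}$, and (ii) is proved.

In the setting of (iv), dominated convergence shows that the integral in \eqref{twosided} equals $(2\kappa+o(1))y_\pm^{-1-2\sigma}$. Since $w\le Cv/x$, we also have $V(y_\pm)/V(R)=1+O(\epsilon)+o(1)$. Letting $R\to+\infty$ and then $\epsilon\to0$, we conclude that $Vw\sim2\kappa x^{-1-2\sigma}$. Integration gives
\[
c_Wv^{\gamma-1}\sim-W'(u)=\int_x^\infty Vw\sim\frac\kappa\sigma\,x^{-2\sigma}.
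\]
These two relations and $V\sim(\gamma-1)c_Wv^{\gamma-2}$ prove (iv).\qed

\subsection*{Proof of Theorem~\ref{thmO}}
Here $\Lambda(t)\asymp t^{-(\gamma-2)/2}$, and the same holds with $\delta$ in place of $\gamma$. By parts (i) and (ii) of Theorem~\ref{thmP}, for large $x$,
\begin{equation}\label{poly}
c\,x^{-\frac2{\delta-2}}\le v(x)\le Cx^{-\frac2{\gamma-2}}.
\end{equation}
Let $F(t):=W(1-t)$, which is increasing for small $t$. Let $\omega:=\sqrt{F(v)}$ for large $x$, extended as a constant to the left. By \eqref{ineqB}, $u(x+1)-u(x)\le C\omega(x)$.

From $F'(t)^2=2\int_0^tF'F''\le Ct^{\delta-2}F(t)$ we get $(\sqrt F)'\le Ct^{(\delta-2)/2}$. With $\theta:=\frac{\delta-2}{\gamma-2}\in(0,1]$, it follows from \eqref{poly} that
\[
0\le\omega(x)-\omega(x+1)\le Cv(x)^{\frac{\delta-2}2}\omega(x)\le Cx^{-\theta}\omega(x).
\]
Hence $\omega(x-\ell(x))\le C\omega(x)$ for $\ell(x):=x^\theta/2$. By \eqref{poly}, $\omega$ is bounded below by a power of $x$, so $T(\ell(x)/2)=o(\omega(x)^2)$. Thus Lemma~\ref{slow} applies.

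The function $w$ is bounded and continuous, and $\int_0^\infty\int_0^\infty T(y+z)\,dy\,dz=m/2$. So we can pass to the limit in \eqref{ham}, and for large $x$
\[
\omega(x)^2=\int_0^\infty\!\!\int_0^\infty T(y+z)\,w(x-y)\,w(x+z)\,dy\,dz .
\]
The region $\{y>\ell(x)\}$ contributes at most $4T(\ell(x))=o(\omega(x)^2)$. In the remaining region, $w(x-y)$ and $w(x+z)$ are at most $C\omega(x)$. By Lemma~\ref{slow} and dominated convergence,
\[
\omega(x)^2=\frac m2\,w(x)^2+o(\omega(x)^2),
\]
which is the claim.\qed

\appendix

\section{On the tail of the kernel $K$}\label{app}

In the following examples $W(t)=|1-t^2|^\gamma$, with $\gamma>2$.

\begin{example}
If $K(x)\asymp x^{-1-2\sigma}$ at infinity, with any $\sigma>0$, Theorem~\ref{thmT} gives
\[
1-u(x)\asymp x\,u'(x)\asymp x^{-\min\{\frac{2\sigma}{\gamma-1},\,\frac2{\gamma-2}\}}.
\]
The change of regime occurs at $\sigma=\frac{\gamma-1}{\gamma-2}>1$. So a finite second moment is not enough for the local rate of decay.
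\end{example}

\begin{example}
Let $K(z)=|z|^{-1-2s}\one_{(-1,1)}(z)$ and $\gamma=4$. Estimate \eqref{oldup} gives $1-u\le Cx^{-2s/3}$. Here $m=1/(2-2s)$, $c_W=64$ and $\tau=0$, so Theorem~\ref{thmT}(iii) gives
\[
1-u(x)\sim\frac1{8\sqrt{1-s}\;x}\qquad\text{and}\qquad u'(x)\sim\frac1{8\sqrt{1-s}\;x^2}.
\]
\end{example}

\begin{example}\label{lacunary}
Let $R_l:=2^{l!}$ for $l\ge2$. Set $K(z):=|z|^{-1-2s}$ if $|z|\le1$ or if $R_l\le|z|\le2R_l$ for some $l$, and $K(z):=0$ otherwise. This kernel satisfies \eqref{rough}. We claim that
\[
\limsup_{x\to+\infty}\frac{1-u(x)}{\Phi(\epsilon x)}=+\infty\qquad\text{for every }\epsilon>0 .
\]
Define $t_l$ by $t_l^{\gamma-2}=R_l^{-2s}$. Since $T(R_l)\ge c\,t_l^{\gamma-2}$, we have $T^{-1}(t_l^{\gamma-2+2^{-j}})>R_l$ whenever $t_l^{2^{-j}}<c$. This holds for all but a bounded number of the indices $j$ in $\Lambda(t_l)$. Hence $\Lambda(t_l)\ge cR_l\log\log R_l$ for large $l$. By Theorem~\ref{thmP}(ii), for a small constant $c$,
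\[
1-u(y_l)\ge c\,t_l\qquad\text{at}\quad y_l:=cR_l\log\log R_l .
\]
On the other hand, $\epsilon y_l>2R_l$ for large $l$. So $T(\epsilon y_l)\le CR_{l+1}^{-2s}=o(t_l^{\gamma-1})$, and
\[
h(\epsilon y_l)\le CR_l^{2-2s}(\epsilon y_l)^{-2}+T(\epsilon y_l)=o(t_l^{\gamma-2}).
\]
Thus $\Phi(\epsilon y_l)=o(t_l)$, which proves the claim.
\end{example}

\begin{thebibliography}{DDPV25}

\bibitem[AB98]{AB98} G.~Alberti and G.~Bellettini, \emph{A nonlocal anisotropic model for phase transitions. Part I: the optimal profile problem}, Math. Ann. \textbf{310} (1998), 527--560.

\bibitem[AC17]{AC17} M.~Alfaro and J.~Coville, \emph{Propagation phenomena in monostable integro-differential equations: acceleration or not?}, J. Differential Equations \textbf{263} (2017), 5727--5758.

\bibitem[BS18]{BS18} B.~Bakker and A.~Scheel, \emph{Spatial Hamiltonian identities for nonlocally coupled systems}, Forum Math. Sigma \textbf{6} (2018), e22.

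\bibitem[CS14]{CS14} X.~Cabr\'e and Y.~Sire, \emph{Nonlinear equations for fractional Laplacians, I: regularity, maximum principles, and Hamiltonian estimates}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 23--53.

\bibitem[CS15]{CS15} X.~Cabr\'e and Y.~Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 911--941.

\bibitem[CP16]{CP16} M.~Cozzi and T.~Passalacqua, \emph{One-dimensional solutions of non-local Allen-Cahn-type equations with rough kernels}, J. Differential Equations \textbf{260} (2016), 6638--6696.

\bibitem[CV18]{CV18} M.~Cozzi and E.~Valdinoci, \emph{Planelike minimizers of nonlocal Ginzburg-Landau energies and fractional perimeters in periodic media}, Nonlinearity \textbf{31} (2018), 3013--3056.

\bibitem[DDPV25]{DDPV25} F.~De~Pas, S.~Dipierro, M.~Piccinini and E.~Valdinoci, \emph{Heteroclinic connections for fractional Allen-Cahn equations with degenerate potentials}, arXiv:2505.20054.

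\bibitem[DDV26a]{DDV26a} F.~De~Pas, S.~Dipierro and E.~Valdinoci, \emph{Optimal decay of heteroclinic solutions of the fractional Allen-Cahn equation with a degenerate potential}, arXiv:2604.06721.

\bibitem[DDV26b]{DDV26b} F.~De~Pas, S.~Dipierro and E.~Valdinoci, \emph{Reconstructing double-well potentials from transition layers in long-range phase coexistence models}, arXiv:2604.06717.

\bibitem[DDV26c]{DDV26c} F.~De~Pas, S.~Dipierro and E.~Valdinoci, \emph{Long-range phase coexistence models with degenerate potentials}, arXiv:2604.10909.

\bibitem[HM01]{HM01} P.~Hitczenko and S.~Montgomery-Smith, \emph{Measuring the magnitude of sums of independent random variables}, Ann. Probab. \textbf{29} (2001), 447--466.

\bibitem[PSV13]{PSV13} G.~Palatucci, O.~Savin and E.~Valdinoci, \emph{Local and global minimizers for a variational energy involving a fractional norm}, Ann. Mat. Pura Appl. (4) \textbf{192} (2013), 673--718.

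\bibitem[Ru91]{Ru91} W.~Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, New York, 1991.

\end{thebibliography}

\end{document}
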